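# Bose-Einstein condensation in open hyperbolic lattices: sharp band-edge asymptotics and the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperbolic lattices are usually built as finite flakes, with a finite fraction of their sites on the boundary. Numerical work has suggested that ideal bosons on such flakes condense as they do in a cubic lattice. We determine the infinite-size behavior for every hyperbolic $\{p,q\}$ tiling. We prove that level $k$ of a flake with $V$ sites lies at $[1+o(1)]\kappa^2/\ln^2[V/(k+1)]$ above the band edge, uniformly as $V/(k+1)\to\infty$, and we express $\kappa$ through the Green function of the infinite lattice. The critical temperature converges to a positive limit, and the condensate occupies a single mode. The analogy with three dimensions, however, fails. The integrated density of states vanishes faster than any power, and the logarithm of the thermal depletion behaves as $-3(\kappa^2/4T)^{1/3}$. Fluctuations of the number of excited particles are normal at every temperature, and the specific heat jumps at the transition.

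## I. Introduction

The condensation of an ideal Bose gas is decided by its low-lying levels. In a cubic lattice, the integrated density of states (IDoS) grows as $E^{3/2}$ above the band edge. This gives a nonzero critical temperature, a depletion proportional to $T^{3/2}$, and fluctuations of order $V^{4/3}$ in a system of $V$ sites [1]. Hyperbolic lattices, now realized in superconducting circuits [2], raise the question of what replaces these laws under negative curvature.

For the infinite hyperbolic lattice, Gouëzel and Lalley [3] and Gouëzel [4] proved that the Green function has a square-root singularity at the band edge, as in three dimensions. The bulk density of states has been computed by continued fractions [5] and used in spin-wave theory [6]. Ground-state condensation has also been proved on hyperbolic manifolds with a uniform spectral gap [7]. These results do not describe an open flake, whose extensive boundary changes the density of states at every size [5,8].

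Open boundaries are understood when radial symmetry is available. Van den Berg, Dorlas and Priezzhev solved the ideal Bose gas on a Cayley tree [9], and Kovaleva *et al.* noted that a large tree has a Lifshitz tail without any disorder [10]. The role of the boundary in the limiting density of states was analyzed by Sznitman for hyperbolic space [11] and by Aizenman and Warzel for trees [12]. A $\{p,q\}$ lattice has loops, and the sites of a layer are not equivalent, so its spectrum has no such radial reduction.

The closest study of $\{p,q\}$ flakes is by Dutkiewicz *et al.* [13], who diagonalized $\{3,7\}$ and $\{7,3\}$ flakes with up to about $10^4$ sites. They conjectured that the critical temperature saturates at a positive value. They also reported a condensate fraction close to the cubic-lattice law, which they explained by power-law fits of the IDoS.

Here we prove the conjecture for all hyperbolic $\{p,q\}$ lattices. We also show that both power laws fail asymptotically, and find the laws that replace them, including the constants in the exponents. Section II defines the model. Section III states the spectral results and derives the thermodynamics from them. The spectral results are proved in the appendices.

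## II. Model

Let $\mathcal V$ be the set of sites of the tiling by regular $p$-gons with coordination number $q$, where $(p-2)(q-2)>4$. We place a site $o$ at the center of the Poincaré disk and write $x\sim y$ for nearest neighbors. Let $d$ be the graph distance in which one step joins any two sites of a common polygon. Then $|x|=d(o,x)$ is the layer of $x$.

As in Ref. [13], a flake is grown by adding $R$ layers of polygons around a site or a polygon. In the first case it is $\Lambda_R=\{x:|x|\le R\}$. In the second case we take $o$ on the central polygon, so that the flake lies between $\Lambda_R$ and $\Lambda_{R+1}$. The number of sites obeys (Appendix A)

$$
V\asymp\lambda^R,\qquad \lambda+\lambda^{-1}=(p-2)(q-2)-2,\quad\lambda>1. \tag{1}
$$

The symbol $\asymp$ means that the ratio is bounded above and below by positive constants. Constants $c,C$ may depend on $p,q$.

With the hopping amplitude and $k_{\rm B}$ set to one, the Hamiltonian of a flake $\Lambda$ is

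$$
\hat H=-\sum_{x,y\in\Lambda}A_{xy}\hat b_x^\dagger\hat b_y-\mu\sum_{x\in\Lambda}\hat n_x , \tag{2}
$$

where $A$ is the adjacency matrix of the infinite lattice. Let $\rho=\|A\|$, so that the band edge is at $-\rho$. The levels $E_0\le\dots\le E_{V-1}$ are the eigenvalues of $\rho-A$ restricted to $\Lambda$. The normalized ground state is $\psi_0$.

The Green function of the infinite lattice,

$$
G_E(x,y)=\sum_{m\ge0}\frac{(A^m)_{xy}}{(\rho+E)^{m+1}},\qquad G=G_0, \tag{3}
$$

is finite for $E\ge0$ [4]. It defines two bulk constants,

$$
a=\lim_{n\to\infty}\frac1n\sum_{|x|\le n}G(o,x)^2,\qquad
g=\lim_{E\downarrow0}\frac{G(o,o)-G_E(o,o)}{\sqrt E}. \tag{4}
$$

Both limits exist and are positive and finite. This is shown in Appendix B, and is known for $g$ from Refs. [3,4]. We set

$$
D=(g/a)^2,\qquad \kappa=\pi\sqrt D\,\ln\lambda . \tag{5}
$$

## III. Non-interacting boson gas

Our main result is the following.

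**Theorem.** *For every hyperbolic $\{p,q\}$ lattice and both kinds of flake:*

*(i) Uniformly in $R$ and $k$, as $V/(k+1)\to\infty$,*

$$
E_k=\frac{[1+o(1)]\,\kappa^2}{\ln^2[V/(k+1)]}. \tag{6}
$$

*In particular, $R^2E_0\to\pi^2D$.*

*(ii) For every $\varepsilon>0$ and all sufficiently large $R$,*

$$
E_1-E_0\ge V^{-\varepsilon}. \tag{7}
$$

*(iii) For $0\le s\le1$, as $R\to\infty$,*

$$
\sum_{|x|\le sR}\psi_0(x)^2\longrightarrow\int_0^s2\sin^2(\pi t)\,dt . \tag{8}
$$

*(iv) The level distribution $V^{-1}\sum_k\delta_{E_k}$ converges weakly. Its limit, with IDoS $\mathcal N(E)$, is the same for both kinds of flake.*

Part (iv) is proved in Appendix A and parts (i)–(iii) in Appendices B and C.

Weak convergence alone does not control sums of Bose factors, which are singular at the ground state. We therefore need a uniform bound. Equation (6) and the ordering of the levels give $E_k\ge c/\ln^2[2V/(k+1)]$ for all $k$ in a large flake. For $k+1>\sqrt V$ they also give $E_k\ge[4-o(1)]E_0$, and hence $E_k-E_0\ge E_k/2$. Applying Eq. (7) with $\varepsilon=1/6$ to the remaining levels, we obtain

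$$
\frac1V\sum_{k\ge1}(E_k-E_0)^{-3}\le1+C\int_0^1\ln^6(2/s)\,ds<\infty . \tag{9}
$$

Thus $d\mathcal N$ has no atom at zero, and singularities of order $E^{-2}$ are uniformly integrable. If $F$ is continuous on $(0,\infty)$ with $F(E)=O(E^{-2})$ at zero, and $0\le\eta_R\to\eta$, then

$$
\frac1V\sum_{k\ge1}F(E_k-E_0+\eta_R)\longrightarrow\int F(E+\eta)\,d\mathcal N(E). \tag{10}
$$

### A. Condensate fraction

Fix the filling $\bar n=N/V$ and write $n_T(E)=(e^{E/T}-1)^{-1}$. The occupations are $n_k=n_T(E_k-E_0+\eta_R)$, where $\eta_R>0$ is the distance of $\mu$ below the lowest level. The critical filling

$$
n_{\rm c}(T)=\int n_T(E)\,d\mathcal N(E) \tag{11}
$$

is finite by Eq. (9). It increases continuously and strictly from $0$ to $\infty$.

The sequence $\eta_R$ is bounded because $\bar n\le n_T(\eta_R)$. Consider a limit point $\eta$. If $\eta>0$, then $n_0$ stays bounded, and Eq. (10) gives $\bar n=\int n_T(E+\eta)\,d\mathcal N<n_{\rm c}(T)$. If $\eta=0$, it gives $n_0/V\to\bar n-n_{\rm c}(T)\ge0$. Hence $\eta$ is unique, and

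$$
\lim_{R\to\infty}\frac{n_0}{N}=\max\Big\{0,\,1-\frac{n_{\rm c}(T)}{\bar n}\Big\}. \tag{12}
$$

The condensate is not fragmented, since Eq. (7) gives $n_k\le TV^{\varepsilon}$ for all $k\ge1$.

The low-temperature depletion, derived in Sec. III C, is

$$
1-\lim_{R\to\infty}\frac{n_0}{N}
=\exp\Big\{-[3+o(1)]\Big(\frac{\kappa^2}{4T}\Big)^{1/3}\Big\},\qquad T\to0 . \tag{13}
$$

It is smaller than every power of $T$.

### B. Critical temperature

Reference [13] defines the critical temperature $T_{\rm c}(R)$ of a flake by $\sum_{k\ge1}n_T(E_k-E_0)=N$. Divided by $V$, the left side is increasing in $T$ and converges to $n_{\rm c}(T)$. Therefore

$$
\lim_{R\to\infty}T_{\rm c}(R)=T_{\rm c}\in(0,\infty),\qquad n_{\rm c}(T_{\rm c})=\bar n . \tag{14}
$$

This proves the conjectured saturation at every filling.

The limiting energy per site, measured from the band edge, is $\int E\,n_T(E+\eta)\,d\mathcal N$. Put

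$$
I_m=\int E^m\,n_T(E+\eta)\,[1+n_T(E+\eta)]\,d\mathcal N .
$$

By Eq. (9), $I_0,I_1,I_2$ are finite and continuous at $\eta=0$. Below $T_{\rm c}$ we have $\eta=0$, and the specific heat is $I_2/T^2$. Above $T_{\rm c}$, a fixed filling requires $d(\eta/T)/dT=I_1/(T^2I_0)$, which gives the specific heat $(I_2-I_1^2/I_0)/T^2$. It therefore jumps by

$$
\frac{I_1^2}{T_{\rm c}^2I_0}>0 . \tag{15}
$$

In a cubic lattice, $I_0$ diverges at the transition and there is no jump.

### C. Density of states

Take $k=\lfloor sV\rfloor$ in Eq. (6) and let $R\to\infty$. For every $\varepsilon>0$ and all sufficiently small $s$, this gives

$$
\mathcal N\Big(\frac{(1-\varepsilon)\kappa^2}{\ln^2s}\Big)\le s\le\mathcal N\Big(\frac{(1+\varepsilon)\kappa^2}{\ln^2s}\Big).
$$

The clean lattice thus has a Lifshitz tail,

$$
\lim_{E\downarrow0}\sqrt E\,\ln\mathcal N(E)=-\kappa . \tag{16}
$$

To derive Eq. (13), note that $E/T+\kappa/\sqrt E$ has the minimum $3(\kappa^2/4T)^{1/3}$, attained at $E_*=(\kappa T/2)^{2/3}$. The lower bound follows from $n_{\rm c}(T)\ge e^{-E_*/T}\mathcal N(E_*)$. For the upper bound, take $0<\kappa'<\kappa$ and use $n_T(E)\le(1+T/E)e^{-E/T}$:

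$$
n_{\rm c}(T)\le e^{-3(\kappa'^2/4T)^{1/3}}\int(1+T/E)\,e^{\kappa'/\sqrt E}\,d\mathcal N .
$$

By Eq. (16), the integral is bounded for $T\le1$. Letting $T\to0$ and then $\kappa'\uparrow\kappa$ proves Eq. (13).

### D. Condensate fluctuations

The variance of the number of excited particles is $\Delta N_{\rm ex}^2=\sum_{k\ge1}n_k(n_k+1)$. Equation (10) gives

$$
\lim_{R\to\infty}\Delta N_{\rm ex}^2/V=I_0\in(0,\infty) \tag{17}
$$

at every $T>0$, including $T_{\rm c}$. The fluctuation exponent is exactly one. The peak value of about $1.15$ found near $T_{\rm c}$ in Ref. [13] is therefore a finite-size effect.

### E. Long-range order

By Eq. (8), the outer $\delta R$ layers hold only a fraction $O(\delta^3)$ of the condensate as $R\to\infty$. The rest occupies $O(V^{1-\delta})$ sites. Let $\psi_{\rm u}$ be the normalized uniform mode. The Cauchy-Schwarz inequality on these two regions shows that $\langle\psi_{\rm u},\psi_0\rangle\to0$. Hence

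$$
\frac1{V^2}\sum_{x,y\in\Lambda}\langle\hat b_x^\dagger\hat b_y\rangle
\le\bar n\,\langle\psi_{\rm u},\psi_0\rangle^2+\frac{n_1}{V}\longrightarrow0 . \tag{18}
$$

Below $T_{\rm c}$, the one-body density matrix has a macroscopic eigenvalue, but its average over pairs of sites vanishes.

### F. Discussion

Equation (6) has a simple interpretation. Near the band edge, motion across the layers is governed by the operator $-D\,\partial_t^2$. Each site at depth $n$ below the boundary is the root of a branch that carries a standing wave of energy $\pi^2D/n^2$. There are about $V\lambda^{-n}$ such branches.

The Cayley tree with branching number $b$ provides a check of Eq. (5). There, $G_E(o,x)=\zeta^{|x|}/(\zeta^{-1}-\zeta)$, where $\zeta\le b^{-1/2}$ solves $b\zeta+\zeta^{-1}=2\sqrt b+E$. Equation (4) then gives $D=\sqrt b$. This agrees with the exact energy $2\sqrt b\,[1-\cos(\pi/(n+1))]$ of a branch with $n$ layers [9,10].

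The tail also suggests why small flakes look three-dimensional. The curve $\mathcal N=e^{-\kappa/\sqrt E}$ has logarithmic slope $\frac12\ln(1/\mathcal N)$, whatever the value of $\kappa$. The slope is $1.5$ at $\mathcal N=5\%$ and $2.3$ at $\mathcal N=1\%$. Reference [13] obtained the exponents $1.66$ and $1.93$ from the lowest $5\%$ of the levels. This comparison is only indicative, because we have not bounded the rate of convergence in Eq. (6).

## IV. Conclusions

We have determined the leading asymptotics of the low-lying levels of every open hyperbolic $\{p,q\}$ lattice. They imply single-mode condensation below a positive limiting temperature, with a stretched-exponential depletion, normal fluctuations, and a discontinuous specific heat. The last three properties all differ from those of the cubic lattice.

Although the boundary causes the tail, its constant $\kappa$ is fixed by the bulk Green function and the growth rate. We have not evaluated it in closed form, but Appendix B gives $\kappa\le\pi\sqrt{\rho/2}\,\ln\lambda$. Our results concern the ideal gas, and do not address the fractal lattices or the Mott transition also studied in Ref. [13].

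## Appendix A: Layer structure and thermodynamic limit

Each layer of a flake is a cycle, generated from the previous layer by a local inflation rule [8,14]. Encode layer $R\ge1$ as a cyclic word $W_R$ in two letters, according to the number of bonds its sites have when it is outermost:

- For $p,q\ge4$, the letters $\alpha,\beta$ denote sites with two and three bonds.
- For $p=3$, they denote sites with three and four bonds.
- For $q=3$, the letter $\beta$ denotes a three-bond site together with the preceding two-bond site, and $\alpha$ denotes any other site.

Attaching the next layer of polygons gives

$$
\begin{aligned}
&\alpha\to\alpha^{p-4}\beta(\alpha^{p-3}\beta)^{q-3},&&\beta\to\alpha^{p-4}\beta(\alpha^{p-3}\beta)^{q-4}&&(p,q\ge4),\\
&\alpha\to\alpha^{s-5}\beta,&&\beta\to\alpha^{s-6}\beta&&(\min(p,q)=3),
\end{aligned}
$$

where $s=\max(p,q)$. Each substitution matrix has positive entries, determinant one, and trace $(p-2)(q-2)-2$. This proves Eq. (1).

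For a primitive substitution, every finite word has a limiting frequency that is independent of the starting word [15]. Thus the number of its occurrences in $W_{R-j}$, divided by $V$, converges for each fixed $j$. The limit is the same for both kinds of flake.

Let $A_\Lambda$ be the adjacency matrix of the flake. The difference $\operatorname{tr}A_\Lambda^m-(A^m)_{oo}V$ is a sum over the sites of the outer $m$ layers. Closed walks of length $m$ from these sites stay in the outer $2m$ layers. Group the sites by the letter of $W_{R-2m}$ from which they descend. Since inflation fixes all bonds locally, the contribution of a letter depends only on a window of bounded length around it.

Therefore $V^{-1}\operatorname{tr}A_\Lambda^m$ converges for each $m$. The spectra lie in a fixed interval, so part (iv) follows.

## Appendix B: Green function at the band edge

We construct a radial coordinate that replaces the missing symmetry. The construction uses a conformal measure for the squared Martin kernel. Such measures appear in the work of Ledrappier and Lim [16] and Dussaule [17], following Refs. [3,4]. Our uniqueness argument is that of Sullivan and Coornaert [18]. Harmonic coordinates and the environment seen from the particle are ideas from homogenization [19], used on random trees by Peres and Zeitouni [20].

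### 1. Known estimates

The symmetry group $\Gamma$ of the tiling acts transitively on $\mathcal V$, with stabilizers of order $2q$. Both $\Gamma$ and $(\mathcal V,d)$ are quasi-isometric to the hyperbolic plane, and their boundary $\partial$ is the unit circle. We use the standard facts that geodesic triangles are uniformly thin and that $d$-geodesics stay uniformly close to hyperbolic geodesics [21]. The Gromov product $(x|y)=\frac12[|x|+|y|-d(x,y)]$ is extended to $\partial$ as usual.

Consider a symmetric, finitely supported random walk whose steps generate a non-elementary hyperbolic group. Its Green function at the radius of convergence obeys two estimates (Ref. [4], Sec. 2.1 and Theorems 2.3 and 2.9). If $y$ is within a fixed distance of a geodesic from $x$ to $z$, then

$$
G(x,z)\asymp G(x,y)G(y,z). \tag{B1}
$$

If the geodesics $[x,x']$ and $[y,y']$ are a large distance $L$ apart, then

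$$
\frac{G(x,y)G(x',y')}{G(x',y)G(x,y')}=1+O(e^{-cL}). \tag{B2}
$$

We apply these results to the walk on $\Gamma$ with uniform steps in $\Gamma_1=\{\gamma:\gamma o\sim o\}$. Its Green function is $\rho\,G(\gamma o,\gamma'o)/2q$ whenever $\gamma o\ne\gamma'o$. Hence both estimates hold for the function $G$ of Eq. (3). The equation $(\rho-A)G(\cdot,z)=\delta_z$ also gives the Harnack bound $G(y,z)\le\rho\,G(x,z)$ for $x\sim y$.

Define the Martin and Naïm kernels

$$
K_z(x)=\frac{G(x,z)}{G(o,z)},\qquad\Theta(z,z')=\frac{G(z,z')}{G(o,z)G(o,z')}.
$$

By Eq. (B2), $K_z(x)$ extends continuously to $z\in\partial$, and $\Theta$ extends continuously to all pairs of distinct points of $\mathcal V\cup\partial$. For $\xi\in\partial$,

$$
AK_\xi=\rho K_\xi,\qquad K_{\gamma\xi}(\gamma x)=K_\xi(x)/K_\xi(\gamma^{-1}o). \tag{B3}
$$

Set $h(x)=G(o,x)$ and $Q(f)=\langle f,(\rho-A)f\rangle$. Writing $\nabla u=u(y)-u(x)$ on a bond $\langle xy\rangle$, define

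$$
\mathcal E(u,v)=\sum_{\langle xy\rangle}h(x)h(y)\nabla u\nabla v,\qquad
\|w\|_*=|w(o)|+\sum_{\langle xy\rangle}h(x)h(y)|\nabla w|.
$$

We abbreviate $\mathcal E(u,u)$ to $\mathcal E(u)$. The functions $f,u,w$ below are real and finitely supported. From $(\rho-A)h=\delta_o$ we get

$$
Q(hu)=\mathcal E(u)+h(o)u(o)^2 . \tag{B4}
$$

The Cauchy-Schwarz inequality and $Ah\le\rho h$ give

$$
\|u^2\|_*\le u(o)^2+\sqrt{2\rho\,\mathcal E(u)}\,\|hu\| . \tag{B5}
$$

### 2. Conformal measures

Put $\ell_z(x)=d(x,z)-d(o,z)$ and identify the site $z$ with the pair $(z,\ell_z)$. Let $\Omega$ be the closure of these pairs in $(\mathcal V\cup\partial)\times\mathbb Z^{\mathcal V}$. It is compact, and $\Gamma$ acts on it by

$$
\gamma(z,\ell)=\big(\gamma z,\ \ell(\gamma^{-1}\cdot)-\ell(\gamma^{-1}o)\big).
$$

We call a probability measure $m$ on $\Omega$ *conformal* if it is carried by points $\omega=(\xi,\ell)$ with $\xi\in\partial$, and

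$$
\int F(\gamma\omega)\,K_\xi(\gamma^{-1}o)^2\,dm=\int F\,dm \tag{B6}
$$

for all $\gamma$ and all continuous $F$. The same equation defines conformal probability measures on $\partial$.

*Existence.* For $w\ge0$ with $\sum h^2w=1$, consider the probability measure

$$
m_w=\frac1{2q}\sum_{\gamma\in\Gamma}h(\gamma^{-1}o)^2\,w(\gamma^{-1}o)\,\delta_{\gamma o}. \tag{B7}
$$

If $\|w\|_*\to0$ along a sequence, every weak limit of $m_w$ is conformal. Indeed, for a fixed element $\gamma_1$, the left side of Eq. (B6) equals

$$
\frac1{2q}\sum_\gamma h(\gamma^{-1}o)^2\,w(\gamma^{-1}\gamma_1o)\,F(\gamma o).
$$

The sites $\gamma^{-1}o$ and $\gamma^{-1}\gamma_1o$ are a fixed distance apart. By the Harnack bound, the two sides of Eq. (B6) therefore differ by $O(\|w\|_*)$. Moreover $w\to0$ pointwise, so no mass remains on $\mathcal V$.

Such sequences exist. Take $w=u^2$ with $\|hu\|=1$ and $Q(hu)\to0$, and use Eqs. (B4) and (B5). Projection to $\partial$ gives a conformal measure $\nu$.

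*Shadow estimate.* For a large fixed $r$, let $O(x)=\{\xi\in\partial:(x|\xi)\ge|x|-r\}$. On this set, Eq. (B1) gives $K_\xi(x)\asymp1/h(x)$. If $\gamma x=o$, conformality implies

$$
\nu(\gamma O(x))=\int_{O(x)}K_\xi(x)^2\,d\nu .
$$

The complement of $\gamma O(x)$ has small diameter when $r$ is large, uniformly in $x$. Since $\nu$ is invariant under the $q$ rotations about $o$, this complement has measure at most $1/q$. It follows that

$$
\nu(O(x))\asymp h(x)^2, \tag{B8}
$$

with constants independent of $\nu$. The shadows with $|x|=n$ cover $\partial$ with bounded multiplicity, so

$$
\sum_{|x|=n}h(x)^2\asymp1 . \tag{B9}
$$

*Uniqueness on $\partial$.* The diameters of these shadows tend to zero as $n\to\infty$. Covering a closed set by them and using Eq. (B8), we find $\nu'\le C\nu$ for any two conformal measures. The density $d\nu'/d\nu$ is $\Gamma$-invariant by Eq. (B6). If it were not constant, the normalized restriction of $\nu$ to the set where it exceeds one would be conformal but not equivalent to $\nu$. This is impossible, so $\nu$ is unique.

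### 3. A harmonic radial coordinate

We use the analogue of the Harish-Chandra function to define

$$
\Phi(x,z)=\int K_\xi(x)K_\xi(z)\,d\nu,\qquad
\tau_z(x)=\frac{\Phi(x,z)}{G(x,z)},\qquad\tau=\tau_o .
$$

Equations (B3) and (B6) show that $\Phi(\gamma x,\gamma z)=\Phi(x,z)$, that $\Phi(z,z)=1$, and that $A\Phi(\cdot,z)=\rho\Phi(\cdot,z)$. Consequently,

$$
\sum_{y\sim x}G(x,z)G(y,z)[\tau_z(y)-\tau_z(x)]=\delta_{xz}. \tag{B10}
$$

Summation by parts at $z=o$ gives

$$
\mathcal E(\tau,w)=-w(o). \tag{B11}
$$

For $y\sim o$, we claim that the increment $\sigma_z(y)=\tau_z(y)-\tau_z(o)$ extends continuously to $z\in\mathcal V\cup\partial$. By definition,

$$
\sigma_z(y)=\int\Theta(z,\xi)\Big[\frac{K_\xi(y)}{K_z(y)}-1\Big]d\nu(\xi). \tag{B12}
$$

Let $U_k=\{\xi:k\le(z|\xi)<k+1\}$ for $0\le k\le|z|$, and let $z_k$ be the point of $[o,z]$ in layer $k$. For $\xi\in U_k$, the point $z_k$ is within a bounded distance of all three sides of the triangle $(o,z,\xi)$. Thus $U_k\subset O(z_k)$, provided $r$ was chosen large enough, and Eq. (B1) gives $\Theta(z,\xi)\asymp h(z_k)^{-2}$.

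The bracket in Eq. (B12) is $O(e^{-ck})$ on $U_k$, by Eq. (B2) and the Harnack bound. By Eq. (B8), $U_k$ therefore contributes $O(e^{-ck})$, uniformly in $z$.

Now insert into Eq. (B12) a continuous cutoff that removes the points $\xi$ close to $z$ in the Euclidean metric of the disk. The truncated integral is continuous on $\mathcal V\cup\partial$. As the cutoff shrinks, the removed part involves only sets $U_k$ with arbitrarily large $k$, so it tends to zero uniformly. This proves the claim. By symmetry, we also obtain

$$
|\nabla\tau|\le C,\qquad0<\tau(x)\le C(1+|x|). \tag{B13}
$$

### 4. Averaging of local coefficients

Define the bounded functions

$$
\hat S(x)=\frac12\sum_{y\sim x}\frac{h(y)}{h(x)}[\tau(y)-\tau(x)]^2,\qquad
\hat B(x)=\frac12\sum_{y\sim x}\frac{h(y)}{h(x)}[\tau(y)-\tau(x)]\,(|y|-|x|).
$$

Their sums against $h^2w$ are the integrals against $m_w$ of the continuous functions

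$$
S(z,\ell)=\frac12\sum_{y\sim o}K_z(y)\sigma_z(y)^2,\qquad
B(z,\ell)=\frac12\sum_{y\sim o}K_z(y)\sigma_z(y)\ell(y).
$$

We show that $\bar S=\int S\,dm$ and $\bar B=\int B\,dm$ are the same for all conformal $m$. For $S$, this follows from the uniqueness of $\nu$.

For $B$, disintegrate two conformal measures over $\nu$, with conditional measures $m_\xi$ and $m'_\xi$. The weight in Eq. (B6) depends only on $\xi$. Hence $\gamma$ maps $m_\xi$ to $m_{\gamma\xi}$ for almost every $\xi$, and likewise for $m'$. Put

$$
\Delta_\xi(x)=\int\ell(x)\,d(m_\xi-m'_\xi),\qquad\chi(\xi)=\sup_x\Delta_\xi(x).
$$

We have $\ell_z(x)=|x|-2(x|z)$, and hyperbolicity gives $|(x|z)-(x|z')|\le C$ whenever $(z|z')\ge|x|$. Two functions $\ell$ over the same $\xi$ therefore differ by a uniformly bounded amount, so $\chi$ is bounded. The transformation rule for $\ell$ gives

$$
\Delta_\xi(\gamma^{-1}o)=\chi(\xi)-\chi(\gamma\xi).
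$$

Write $Y_\xi(y)=K_\xi(y)\sigma_\xi(y)$. Equation (B10) implies $\sum_{y\sim o}Y_\xi(y)=0$. Equation (B3) and $\sigma_{\gamma\xi}(\gamma o)=-\sigma_\xi(\gamma^{-1}o)$ imply $Y_\xi(\gamma^{-1}o)=-K_\xi(\gamma^{-1}o)^2Y_{\gamma\xi}(\gamma o)$ for $\gamma\in\Gamma_1$. Using conformality, we find

$$
\begin{aligned}
\int B\,d(m-m')&=\frac1{4q}\sum_{\gamma\in\Gamma_1}\int Y_\xi(\gamma^{-1}o)[\chi(\xi)-\chi(\gamma\xi)]\,d\nu\\
&=\frac1{4q}\sum_{\gamma\in\Gamma_1}\int[Y_\xi(\gamma^{-1}o)+Y_\xi(\gamma o)]\,\chi(\xi)\,d\nu=0 .
\end{aligned}
$$

It follows that for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $w$,

$$
\Big|\sum h^2w\,(\hat B-\bar B)\Big|+\Big|\sum h^2w\,(\hat S-\bar S)\Big|
\le\varepsilon\sum h^2|w|+C_\varepsilon\|w\|_* . \tag{B14}
$$

It suffices to check this for $w\ge0$. If it failed, there would be functions with $\sum h^2w=1$ and $\|w\|_*\to0$ for which the left side exceeds $\varepsilon$. A weak limit of $m_w$ would then be a conformal measure with different averages, a contradiction.

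### 5. Identification of the constants

Let $M_n$ place the mass $h(x)^2/n$ at the point $(t,s)=(|x|/n,\tau(x)/n)$. By Eqs. (B9) and (B13), these measures have uniformly bounded mass and support in each bounded range of $t$.

Let $F(t,s)$ be smooth and vanish for large $t$. Insert $w(x)=F(|x|/n,\tau(x)/n)$ into Eq. (B11). Taylor expansion gives

$$
\frac1n\sum h^2\,(\hat B\,\partial_tF+\hat S\,\partial_sF)=-F(0,0)+O(1/n).
$$

Viewed as lattice functions, $\partial_tF/n$ and $\partial_sF/n$ have $\|\cdot\|_*=O(1/n)$. By Eq. (B14), every limit $M$ of $M_n$ therefore satisfies

$$
\int(\bar B\,\partial_tF+\bar S\,\partial_sF)\,dM=-F(0,0).
$$

Choosing a nonincreasing $F(t)$ with $F(0)=1$ shows that $\bar B>0$. The Cauchy-Schwarz inequality gives $\bar B^2\le\rho\bar S/2$, so $\bar S>0$ as well.

For a smooth, compactly supported $P$, now choose $F(t,s)=-\int_0^\infty P(t+\bar Bv,s+\bar Sv)\,dv$. This identifies the limit:

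$$
\int P\,dM_n\longrightarrow\int_0^\infty P(\bar Bv,\bar Sv)\,dv . \tag{B15}
$$

In particular, the first limit in Eq. (4) exists and equals $a=1/\bar B$.

Let $\varphi$ be smooth on $[0,\infty)$ with bounded support. Let $\zeta$ be a smooth cutoff of bounded support that equals one near the support of $\varphi$. Define

$$
u_n(x)=\varphi\Big(\frac{\bar B\,\tau(x)}{\bar S\,n}\Big)\,\zeta\Big(\frac{|x|}n\Big). \tag{B16}
$$

Expand $\nabla u_n$ to first order and apply Eqs. (B14) and (B15). The terms containing $\zeta'$ vanish on the ray in Eq. (B15), and we obtain

$$
\frac{\|hu_n\|^2}{n}\to a\int_0^\infty\varphi^2,\qquad
n\,\mathcal E(u_n)\to a\,\frac{\bar B^2}{\bar S}\int_0^\infty\varphi'^2 . \tag{B17}
$$

It remains to find $\bar S$. Let

$$
\mathcal C(E)=\inf\{\mathcal E(u)+E\|hu\|^2:u(o)=1\}.
$$

The variational formula $1/G_E(o,o)=\inf\{Q(f)+E\|f\|^2:f(o)=1\}$ and Eq. (B4) give

$$
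G(o,o)-G_E(o,o)=\frac{h(o)\,\mathcal C(E)}{h(o)+\mathcal C(E)}.
$$

Use Eq. (B17) with $n=E^{-1/2}$ and $\varphi(0)=1$. Letting $\varphi$ approximate $\exp(-t\sqrt{\bar S}/\bar B)$, we get $\mathcal C(E)\le[1+o(1)]\sqrt{E/\bar S}$.

Conversely, a near-minimizer has $\mathcal E(u)=O(E^{1/2})$ and $\|hu\|^2=O(E^{-1/2})$, so $\|u^2\|_*=O(1)$ by Eq. (B5). Equation (B11), the Cauchy-Schwarz inequality and Eq. (B14) yield

$$
1=\mathcal E(\tau,u^2)^2\le4\,\mathcal E(u)\sum h^2u^2\hat S
\le4(\bar S+\varepsilon)\,\mathcal E(u)\|hu\|^2+o(1).
$$

Since $[\mathcal E(u)+E\|hu\|^2]^2\ge4E\,\mathcal E(u)\|hu\|^2$, this gives the matching lower bound on $\mathcal C(E)$. Hence $g=\bar S^{-1/2}$, and

$$
D=(g/a)^2=\bar B^2/\bar S\le\rho/2 . \tag{B18}
$$

## Appendix C: Low-lying levels

### 1. States confined to a shell

Let $f_n=hu$ be normalized and supported in a shell $r_n<|x|\le r_n+n$, with arbitrary $r_n\ge-1$. We prove that

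$$
\liminf_{n\to\infty}n^2Q(f_n)\ge\pi^2D . \tag{C1}
$$

We may pass to a subsequence on which $n^2Q(f_n)\to D\vartheta^2<\infty$, with $\vartheta\ge0$. We may also assume that the distribution of $t_x=(|x|-r_n)/n$ under $f_n^2$ converges to a probability measure $P$ on $[0,1]$.

Take a smooth, compactly supported function $j$ on $\mathbb R$, and insert $w(x)=u(x)^2j(t_x)$ into Eq. (B11). By Eq. (B4), $w(o)=O(n^{-2})$. With a bar denoting the average over the two ends of a bond,

$$
\nabla w=\overline{u^2}\,\nabla j+2\,\bar j\,\bar u\,\nabla u .
$$

Expand the first term and apply the Cauchy-Schwarz inequality to the second. This gives

$$
\Big|\sum f_n^2\,\hat B\,j'(t_x)\Big|
\le2n\sqrt{\mathcal E(u)}\,\Big[\sum f_n^2\,\hat S\,j(t_x)^2+O(1/n)\Big]^{1/2}+O(1/n).
$$

By Eq. (B5), both $u^2j'$ and $u^2j^2$ have $\|\cdot\|_*=O(1/n)$. Equations (B14) and (B18) therefore imply

$$
\Big|\int j'\,dP\Big|\le2\vartheta\Big(\int j^2\,dP\Big)^{1/2}. \tag{C2}
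$$

By the Riesz representation theorem, the distributional derivative of $P$ is $vP$ for some $v$ with $\int v^2dP\le4\vartheta^2$. This derivative is a finite measure, so $P$ has a density $\phi^2$ with $\phi\ge0$. The density is then absolutely continuous, with derivative $v\phi^2$. Differentiating $\sqrt{\phi^2+\varepsilon}$ and letting $\varepsilon\downarrow0$ shows that $\phi\in H^1(\mathbb R)$ and $\int\phi'^2\le\vartheta^2$.

Since $\phi$ vanishes outside $[0,1]$, Wirtinger's inequality gives $\vartheta\ge\pi$. This proves Eq. (C1). If $\vartheta=\pi$, the equality case forces

$$
dP=2\sin^2(\pi t)\,dt . \tag{C3}
$$

### 2. Counting the levels

First consider $\Lambda_R$, and put $L=\ln[V/(k+1)]/\ln\lambda$.

*Lower bound.* Choose the largest $r\ge-1$ with $|\Lambda_r|\le k$, where $\Lambda_{-1}$ is empty. The functions vanishing on $\Lambda_r$ have codimension at most $k$. By Eq. (1), they live in a shell of width $L+O(1)$. The min-max principle and Eq. (C1) give $E_k\ge[1-o(1)]\pi^2D/L^2$.

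*Upper bound.* Fix $\varepsilon>0$. In Eq. (B16), choose $\varphi$ and $\zeta$ with compact support in $(0,1)$ and with $\int\varphi'^2<(1+\varepsilon)\pi^2\int\varphi^2$. The function $f=hu_n$ is supported in $\delta n\le|x|\le n$ for some $\delta>0$. By Eq. (B17), it satisfies $Q(f)/\|f\|^2\le(1+\varepsilon)\pi^2D/n^2$ for large $n$.

Take finitely many smooth functions $\chi_i$ of the polar angle, each supported in an arc of length $\pi/6$, with $\sum_i\chi_i^2=1$. The usual localization identity reads

$$
\sum_iQ(\chi_if)=Q(f)+\sum_{\langle xy\rangle}f(x)f(y)\sum_i(\nabla\chi_i)^2 .
$$

A bond in the support of $f$ subtends an angle $O(e^{-c\delta n})$ at $o$. The last term is therefore exponentially small relative to $\|f\|^2$. For large $n$, some nonzero $f'=\chi_if$ satisfies

$$
Q(f')\le(1+2\varepsilon)\,\pi^2D\,n^{-2}\,\|f'\|^2 . \tag{C4}
$$

For each site $x$ with $|x|=R-n\ge1$, move $f'$ by a symmetry that sends $o$ to $x$. The copy is supported in $\Lambda_R$. Using the $q$ rotations about $x$, orient the axis of its sector within $\pi/q\le\pi/3$ of the outward direction.

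For every $y$ in the support of this copy, the hyperbolic triangle $(o,x,y)$ has an obtuse angle at $x$. Hence $x$ is within a bounded distance of a $d$-geodesic from $o$ to $y$. If the copies rooted at $x$ and $x'$ contain equal or neighboring sites, both roots are thus close to one geodesic from $o$. Since $|x|=|x'|$, this forces $d(x,x')\le C$.

We can therefore select at least $c\lambda^{R-n}$ copies with no overlaps and no bonds between them. Every vector in their span obeys Eq. (C4). Choose the largest $n<R$ with $c\lambda^{R-n}\ge k+1$. Then $n=L+O(1)$, and the min-max principle gives the matching upper bound.

This proves Eq. (6) for $\Lambda_R$. Level $k$ of a polygon-centered flake lies between those of $\Lambda_{R+1}$ and $\Lambda_R$, so part (i) holds for it too. Since $R^2E_0\to\pi^2D$, Eq. (C3) applies to $\psi_0$ and proves part (iii).

### 3. The lowest gap

Delete the site $o$ from the flake. Let $E'$ be the lowest level of the remainder, with normalized eigenvector $f\ge0$, and set $f(o)=0$. Interlacing gives $E_1\ge E'$. Fix a small $\delta>0$ and put $r=\lfloor\delta R\rfloor$.

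Suppose first that $\sum_{|x|\le r+1}f(x)^2\le R^{-3}$. Setting $f$ to zero on $\Lambda_r$ raises $Q$ by at most $2\rho R^{-3}$ and lowers the squared norm by at most $R^{-3}$. Equation (C1) then gives

$$
E'\ge[1-o(1)]\,\frac{\pi^2D}{(1-\delta)^2R^2}.
$$

Thus $E'-E_0\ge c\delta/R^2$ for large $R$.

Otherwise, some $x\in\Lambda_{r+1}$ has $f(x)^2\ge R^{-3}/|\Lambda_{r+1}|$. It is joined to $o$ by a self-avoiding lattice path in the flake of length at most $p(r+1)$. Before this path reaches $o$, the eigenvalue equation allows $f$ to decrease by at most a factor $\rho$ per step. Hence $s=(Af)(o)$ satisfies $s^2\ge cR^{-3}e^{-C\delta R}$.

The trial vector $f+(s/\rho)\delta_o$ has norm at least one, and its value of $Q$ is $E'-s^2/\rho\ge0$. Therefore

$$
E'-E_0\ge cR^{-3}e^{-C\delta R}.
$$

The constant $C$ is independent of $\delta$, and $\delta$ is arbitrary. Together with Eq. (1), the two cases prove part (ii) and complete the proof of the theorem.
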